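\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ex}{\mathrm{ex}}

\title{Exact Static Formulations of Optimal Transport\\ with Almost Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider optimal transport on a Cartesian grid with $N$ points in fixed dimension. For every $p\geq1$ we show that the problem with cost $|x-y|^p$ is exactly equivalent to a linear program with $N^{1+o(1)}$ nonzero coefficients, in which the two mass distributions enter only through the right-hand side. The size is $O(N\log^2N)$ for $p>1$, and $O(N\log N)$ for $p=2$ and other smooth uniformly convex costs. The exact formulations known to us have size of order $N^{1+1/d}$ for $p=2$ and, in dimension $d\geq2$, of order $N^2$ otherwise. As a consequence, on grids all Wasserstein-$1$-type unbalanced models of Schmitzer and Wirth have exact formulations of almost linear size, as do entropy-transport and barycenter problems with the above costs. For the quadratic cost we also construct an equivalent flow network with $O(N\log^{3.6}N)$ arcs, and we treat scattered points.
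\end{abstract}

\tableofcontents

\section{Introduction}

The optimal transport cost between two mass distributions $\rho_0,\rho_1$ on a set of $N$ points is
\begin{equation}\label{eq:primal}
W_c(\rho_0,\rho_1)=\min\Big\{\sum_{x,y}c(x,y)\,\pi(x,y)\ \Big|\ \pi\geq0\text{ has marginals }\rho_0,\rho_1\Big\}\,.
\end{equation}
This linear program has $N^2$ unknowns, which is prohibitive for images or volumes. Moreover, $W_c$ is often just one term of a larger variational problem, as for barycenters, gradient flows or unbalanced transport, and then the marginals are themselves unknown. One therefore wants a smaller program that represents $W_c$ for all marginals at once. We show that on Cartesian grids there is such a program of size $N^{1+o(1)}$, with no approximation error, for each of the costs $|x-y|^p$, $p\geq1$.

\subsection{Compact formulations of optimal transport}

In the continuum there are two classical ways to avoid the product space. The Benamou--Brenier formula \cite{BB} replaces the second space variable by time. For the Wasserstein-$1$ distance $W_1$ not even time is needed, because its dual constraint is a pointwise bound on a gradient. Schmitzer and Wirth \cite{SW} proved that this advantage survives when mass may be created and destroyed: every dynamic unbalanced model with a $W_1$-type transport term equals a static model involving just two Lipschitz functions. Their argument depends on the transport cost being proportional to distance.

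On a grid in dimension $d\geq2$, however, even the Lipschitz condition is not local. The inequality $\alpha(x)-\alpha(y)\leq|x-y|$ follows from the others only if the segment from $x$ to $y$ contains a third grid point, so a number of order $N^2$ of them remain. Bounded stencils \cite{BGV} and spanners \cite{FL} give small programs with a relative error $\varepsilon$, but their size grows like a power of $1/\varepsilon$.

Exact reductions are known for special costs. For the $\ell^1$ and $\ell^\infty$ distances, arcs between neighbouring points suffice \cite{LO,BGV}. For costs that are sums over the coordinates, such as $|x-y|^2$, Auricchio, Bassetti, Gualandi and Veneroni \cite{ABGV} move one coordinate at a time and obtain a network with $dN^{1+1/d}$ arcs. This network is also the basis of the recent complexity bounds in \cite{JP}. Multiscale solvers \cite{SS,Sch} find sparse subproblems of \eqref{eq:primal}, but these depend on the marginals. Table~\ref{tab} compares these bounds with ours.

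\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
cost&previous size&this article\\\hline
$|x-y|$&$O(N^2)$&$N^{1+o(1)}$\\
$|x-y|^p$, $p>1$, $p\neq2$&$O(N^2)$&$O(N\log^2N)$\\
$E(y-x)$, $E$ smooth and uniformly convex&$O(N^2)$&$O(N\log N)$\\
$|x-y|^2$&$O(N^{1+1/d})$&$O(N\log N)$\\
$|x-y|^2$, as a flow problem&$O(N^{1+1/d})$&$O(N\log^{3.6}N)$
\end{tabular}
\caption{Sizes of exact formulations on a grid with $N$ points in fixed dimension $d\geq2$. The middle column gives the best bounds known to us.}
\label{tab}
\end{table}

Our programs are extended formulations in the sense of Yannakakis \cite{Y}. They rest on the fact that two transport paths cannot both be nearly optimal if they meet with clearly different velocities. The same fact underlies the rectifiability of optimal plans \cite{MPW}. Hence, in a family of mutually crossing blocks of dual constraints, at most one block needs a careful check. We show that linear inequalities can pass this block to a shared set of auxiliary variables without knowing which block it is. The values of the cost are passed along as variables too, so that blocks with different costs can share one check.

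We borrow several ideas. Hierarchical checking of dual constraints appears in \cite{SS}. Well-separated parts of a slack matrix are treated simultaneously in the work of Shitov \cite{Shi} and of Kwan, Sauermann and Zhao \cite{KSZ} on polytopes of low dimension. The anisotropic rescaling in Section~\ref{sec:hom} is familiar from harmonic analysis, see for instance \cite{BD}, and the index splitting in Section~\ref{sec:network} is that of the fast Fourier transform \cite{CT}.

\subsection{Outline and contribution}

\begin{itemize}
\item \emph{Section~\ref{sec:reminder}}: We define formulations and their size, and recall the models of \cite{SW}.
\item \emph{Section~\ref{sec:main}: We construct exact formulations of almost linear size for all $p\geq1$ in every dimension (Theorem~\ref{thm:main}).} This is the main result. Section~\ref{sec:merge} contains the basic mechanism, Section~\ref{sec:convex} applies it to uniformly convex costs, and Section~\ref{sec:hom} treats the degenerate case $p=1$.
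\item \emph{Section~\ref{sec:network}: We write quadratic transport as a $W_1$ problem on a directed graph of almost linear size (Proposition~\ref{prop:network}).}
\item \emph{Section~\ref{sec:scattered}: For the quadratic cost we replace the grid by scattered points of bounded density (Proposition~\ref{prop:scattered}).} For generic points no small flow formulation exists.
\item \emph{Section~\ref{sec:examples}: We apply the results to unbalanced transport and barycenters.}
\end{itemize}

\subsection{Setting and notation}

The dimension $d$ is fixed, and all constants may depend on it. We write $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ for the Euclidean, $\ell^1$ and maximum norms, and $|u\wedge v|$ for the area of the parallelogram spanned by $u$ and $v$. We set $P_h=\{0,\ldots,h-1\}^d$. Our grid is $Z=P_n$ with $n\geq2$ and $N=n^d$; another mesh width only rescales the cost. For sets $X,Y\subset\R^d$ we write $Y-X=\{y-x\,|\,x\in X,\,y\in Y\}$. The \emph{size} of a system of linear inequalities is its number of nonzero coefficients.

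\section{Reminder: formulations and transport models}\label{sec:reminder}

\subsection{Extended formulations}

For finite sets $X,Y$ and a cost $c:X\times Y\to\R$, the feasible Kantorovich potentials form the polyhedron
\[
\K_c=\{(\alpha,\beta)\in\R^X\times\R^Y\ |\ \alpha(x)+\beta(y)\leq c(x,y)\text{ for all }x,y\}\,.
\]

\begin{definition}[Formulation]
A \emph{formulation} of $\K_c$ is a linear system $A_1(\alpha,\beta)+A_2\psi\leq r$ that has a solution $\psi$ if and only if $(\alpha,\beta)\in\K_c$.
\end{definition}

The cost $W_c$ is the support function of $\K_c$. By linear programming duality, a formulation therefore gives
\begin{equation}\label{eq:small}
W_c(\rho_0,\rho_1)=\min\{\langle r,\omega\rangle\ |\ \omega\geq0,\ A_1^T\omega=(\rho_0,\rho_1),\ A_2^T\omega=0\}
\end{equation}
for all $\rho_0,\rho_1$, where $\min\emptyset=\infty$. The size of this program is that of the formulation, up to a constant factor. A formulation for $X\times Y$ is also one for any product of subsets: the unused potentials become auxiliary variables and can be chosen very negative.

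\subsection{Dynamic and static $W_1$-type models}

Let $\Omega\subset\R^d$ be a closed cube. A dynamic model in the sense of \cite{SW} minimizes $\int_{[0,1]\times\Omega}|\omega|+c_D(\rho,\zeta)$ over measure solutions of $\partial_t\rho+\nabla\cdot\omega=\zeta$ that join $\rho_0$ to $\rho_1$. A static model is
\begin{equation}\label{eq:WS}
W_S(\rho_0,\rho_1)=\inf_{\rho_0',\rho_1'\geq0}\ W_1(\rho_0,\rho_0')+\int_\Omega c_S(\rho_0',\rho_1')+W_1(\rho_1',\rho_1)\,.
\end{equation}
Here $c_D,c_S:\R^2\to[0,\infty]$ are convex, $1$-homogeneous and lower semi-continuous. They are infinite for negative masses and otherwise vanish exactly when the mass does not change. We use the following only in Example~\ref{ex:SW}.

\begin{proposition}[{Static reduction \cite[Sections 3.1 and 3.4]{SW}}]\label{prop:SW}
Every dynamic model equals $W_S$ for a suitable $c_S$. If $W_S(\rho_0,\rho_1)$ is finite, then \eqref{eq:WS} has a minimizer with $\rho_0'+\rho_1'\ll\rho_0+\rho_1$.
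\end{proposition}

\section{Formulations of almost linear size}\label{sec:main}

\begin{theorem}[Exact formulations on grids]\label{thm:main}
Let $c(x,y)=E(y-x)$ on $Z\times Z$. Then $\K_c$ has a formulation of size
\begin{enumerate}
\item[(i)] $O(\kappa^dN\log N)$, if $E$ is $C^2$ on the convex hull of $Z-Z$ and satisfies $\theta\,\Id\leq D^2E\leq\kappa\theta\,\Id$ there for some $\theta>0$;
\item[(ii)] $O(N\log^2N)$, if $E(z)=|z|^p$ with $1<p<\infty$;
\item[(iii)] $O(N^{1+\eta})$ for every $\eta>0$, if $E(z)=|z|$, or more generally if $E$ is a norm that is $C^2$ away from the origin with Hessian of rank $d-1$.
\end{enumerate}
The implied constant depends on $p$ in (ii), and on $\eta$ and the norm in (iii).
\end{theorem}

The exponent $1$ of $N$ is optimal, since every potential must occur in the system. Setting $\beta=-\alpha$ in (iii) gives the following.

\begin{corollary}[Lipschitz functions]
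The set of functions on $Z$ that are $1$-Lipschitz for the Euclidean distance is a linear image of a polyhedron with $N^{1+o(1)}$ facets.
\end{corollary}

The proof of the theorem occupies the rest of this section. We first show how several blocks of constraints can be verified for the price of one. We then apply this at all scales, with products of cubes as blocks in cases (i) and (ii), and with thin tubes in case (iii).

\subsection{Merging blocks of constraints}\label{sec:merge}

\begin{definition}[Data and tests]
Let $X,Y\subset\R^d$ be finite. A \emph{datum} on $(X,Y)$ is a triple $w=(f,g,E)\in\R^X\times\R^Y\times\R^{Y-X}$. We call $E$ its \emph{table} and
\[
s_w(x,y)=f(x)+g(y)+E(y-x)
\]
its \emph{slack}. Let $\mathcal E$ be a class of functions whose domains contain $Y-X$. A \emph{test} for $(X,Y,\mathcal E)$ is a homogeneous linear system in $w$ and auxiliary variables with two properties.
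\begin{itemize}
\item \emph{Soundness:} every solution satisfies $s_w\geq0$.
\item \emph{Completeness:} if $s_w\geq0$ and the table of $w$ is the restriction of an element of $\mathcal E$, then $w$ extends to a solution.
\end{itemize}
\end{definition}

By homogeneity, completeness extends to positive multiples of elements of $\mathcal E$. Fixing such a table and setting $(f,g)=(-\alpha,-\beta)$ turns a test into a formulation of $\K_c$. We will repeatedly use that $s_w\geq0$ implies the exchange inequality
\begin{equation}\label{eq:exchange}
s_w(x,y)+s_w(\tilde x,\tilde y)\geq E(y-x)+E(\tilde y-\tilde x)-E(\tilde y-x)-E(y-\tilde x)\,,
\end{equation}
whose two sides differ by $s_w(x,\tilde y)+s_w(\tilde x,y)$.

\begin{definition}[Domination]
Let $w$ and $\bar w$ be data on $(X,Y)$ and $(\bar X,\bar Y)$, where $X\subset\bar X$ and $Y\subset\bar Y$ are nonempty. We write $w\succeq\bar w$ if there are $u,v\in\R$ and $\lambda\in\R^d$ with
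\begin{equation}\label{eq:dom}
\begin{aligned}
f-\bar f&\geq u+\langle\lambda,\cdot\rangle&&\text{on }X\,,\\
g-\bar g&\geq v-\langle\lambda,\cdot\rangle&&\text{on }Y\,,\\
E-\bar E&\geq-u-v+\langle\lambda,\cdot\rangle&&\text{on }Y-X\,.
\end{aligned}
\end{equation}
\end{definition}

This is a homogeneous linear system in $(w,\bar w,u,v,\lambda)$ of size $O(\#(Y-X))$. Adding its three lines shows that $w\succeq\bar w$ implies $s_w\geq s_{\bar w}$ on $X\times Y$.

\begin{lemma}[Merging]\label{lem:merge}
Let $e>0$, and let $w_1,\ldots,w_m$ be data on pairs $(X_i,Y_i)$ of nonempty subsets of $X$ and $Y$. Suppose that the table of $w_i$ extends to a function $E_i$ on $Y-X$ that differs from an affine function by at most $e$. If
\[
s_{w_1}\geq0\qquad\text{and}\qquad s_{w_i}\geq12e\quad\text{for }i\geq2\,,
\]
then there is a datum $w$ on $(X,Y)$ with table $E_1$ such that $w_i\succeq w$ for all $i$, $s_w\geq0$ on $X\times Y$, and $s_w\geq\min\{s_{w_1},3e\}$ on $X_1\times Y_1$.
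\end{lemma}

\begin{proof}
Adding the right-hand sides of \eqref{eq:dom} to the components of a datum changes neither its slack nor any domination relation. We may thus assume $|E_i|\leq e$ and $\min f_i=0$ for all $i$, provided that the change made to $w_1$ is undone in $w$ at the end. Evaluating the slack at a minimizer of $f_i$ gives $g_1\geq-e$, and $g_i\geq11e$ for $i\geq2$.

Set $f=\min\{f_1,5e\}$ on $X_1$ and $f=5e$ elsewhere. Set $g=\min\{g_1,4e\}$ on $Y_1$ and $g=4e$ elsewhere. Let $w=(f,g,E_1)$. Since $f\geq0$ and $g\geq-e$, we have $s_w(x,y)\geq3e$ whenever $f(x)=5e$ or $g(y)=4e$. At all other pairs $s_w=s_{w_1}$.

The relation $w_1\succeq w$ holds with $u=v=0$ and $\lambda=0$. For $i\geq2$ we have $f_i-f\geq-5e$, $g_i-g\geq7e$ and $E_i-E_1\geq-2e$. This is \eqref{eq:dom} with $u=-5e$, $v=7e$ and $\lambda=0$.
\end{proof}

We call a datum made of auxiliary variables a \emph{register}. Requiring that $w_1,\ldots,w_m$ all dominate one register is a condition symmetric in the $w_i$. It can therefore be written down without knowing which of them is the exceptional one in Lemma~\ref{lem:merge}.

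\subsection{Uniformly convex costs}\label{sec:convex}

\begin{proposition}[Test for uniformly convex tables]\label{prop:convex}
Let $n\geq1$ be a power of two, and let $\mathcal U_\kappa$ be the class of $C^2$ functions on $[1-n,n-1]^d$ with $\Id\leq D^2E\leq\kappa\,\Id$. There is a test for $(P_n,P_n,\mathcal U_\kappa)$ of size $O(\kappa^dn^d\log(2n))$.
\end{proposition}

For $h\in\{n,n/2,\ldots,1\}$ and $I,J\in P_{n/h}$, the \emph{block} $(I,J)$ of side $h$ is $(hI+P_h)\times(hJ+P_h)$. The restriction of a datum to this block is the datum
\[
w[I,J]=\big(f(hI+\cdot),\ g(hJ+\cdot),\ E(h(J-I)+\cdot)\big)\quad\text{on }(P_h,P_h)\,.
\]
If $E\in\mathcal U_\kappa$, then by Taylor's theorem its table differs from an affine function by at most $e_h=\kappa dh^2/2$. We give the block the \emph{label}
\[
(I+J,\ I\bmod M)\,,\qquad M=\lceil5\kappa\sqrt d\,\rceil\,.
\]

\begin{lemma}[Crossing blocks]\label{lem:blocks}
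Let $s_w\geq0$ and $E\in\mathcal U_\kappa$. Among the blocks of side $h$ with a given label, at most one contains a pair with slack less than $12e_h$.
\end{lemma}

\begin{proof}
Let $(x,y)$ and $(\tilde x,\tilde y)$ lie in different blocks $(I,J)$ and $(\tilde I,\tilde J)$ with the same label. Then $\Delta=\tilde I-I=J-\tilde J$ satisfies $|\Delta|\geq M$. The vectors $u=\tilde x-x$ and $v=y-\tilde y$ are within $h\sqrt d$ of $h\Delta$. The right-hand side of \eqref{eq:exchange} equals
\[
\int_0^1\!\!\int_0^1v^TD^2E(\tilde y-\tilde x+tu+t'v)\,u\ dt\,dt'
\geq h^2\big(|\Delta|^2-2\kappa\sqrt d\,|\Delta|-\kappa d\big)\geq14\kappa dh^2\geq24e_h\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
\emph{Construction.} For every side $h<n$ and every label $\ell$ that occurs at this side, introduce a register $w_{h,\ell}$ on $(P_h,P_h)$. At side $n$ there is a single label, and its register is the input $w$.

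A block $(I,J)$ of side $2h$ has the children $(2I+\iota,2J+\iota')$ of side $h$, where $\iota,\iota'\in\{0,1\}^d$. The label $\ell'$ of a child depends only on $(\iota,\iota')$ and the label $\ell$ of the parent. For all $h,\ell,\iota,\iota'$ we impose
\begin{equation}\label{eq:butterfly}
w_{2h,\ell}[\iota,\iota']\succeq w_{h,\ell'}\,.
\end{equation}
For each register of side $1$ we impose the single inequality that its slack be nonnegative. At side $h$ there are at most $(2Mn/h)^d$ labels, and each contributes size $O(h^d)$. This gives the stated bound.

\emph{Soundness.} By \eqref{eq:butterfly} and induction on $h$, every register has nonnegative slack. This includes $w$.

\emph{Completeness.} Let $s_w\geq0$ and $E\in\mathcal U_\kappa$. We fill the registers in order of decreasing side. To each register $w_{h,\ell}$ we attach a block $(I,J)$ with label $\ell$, its \emph{owner}, such that
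\begin{equation}\label{eq:owner}
w_{h,\ell}\text{ has the table of }w[I,J]\qquad\text{and}\qquad s_{w_{h,\ell}}\geq\min\{s_{w[I,J]},3e_h\}\,.
\end{equation}
This holds at side $n$. Assume it at side $2h$ and fix a label $\ell'$ at side $h$. Each left-hand side in \eqref{eq:butterfly} with target $\ell'$ corresponds to a child of an owner, and these children are distinct blocks with label $\ell'$. Each such datum has the table of its block. Its slack is at least the minimum of $s_w$ and $3e_{2h}=12e_h$, pointwise on that block. By Lemma~\ref{lem:blocks}, all these data except at most one have slack at least $12e_h$, and all have nonnegative slack. Lemma~\ref{lem:merge} now provides $w_{h,\ell'}$ satisfying \eqref{eq:butterfly} and \eqref{eq:owner}. Its owner is the block that plays the role of $w_1$.
\end{proof}

\subsection{One-homogeneous costs}\label{sec:hom}

Lemma~\ref{lem:blocks} fails for a norm, because pairs along a common ray do not exclude each other. We therefore use thin tubes as blocks. Tubes in different directions contain different patterns of grid points, so we have to work with general lattices.

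Let $d\geq2$. We write $z=(z_1,z')\in\R\times\R^{d-1}$, and for $z_1>0$ we call $z'/z_1$ the \emph{slope} of $z$. For an integer $R\geq1$ set
\[
\Omega_R^+=[1/R,R]\times[-R,R]^{d-1}\,,\qquad\Omega_R^-=-\Omega_R^+\,.
\]
Vectors in $\Omega_R^+-\Omega_R^-$ have slopes in $[-R^2,R^2]^{d-1}$. Let $\Nc_{R,\kappa}$ be the class of functions
\[
E(z)=z_1\,\varphi(z'/z_1)\,,\qquad\varphi\in C^2([-2R^2,2R^2]^{d-1})\,,\quad\kappa^{-1}\Id\leq D^2\varphi\leq\kappa\,\Id\,.
\]
We call $\varphi$ the \emph{profile} of $E$.

By a \emph{lattice} $\Lambda$ we mean a translate of a discrete subgroup $\Lambda^0\subset\R^d$ of rank $d$. Its \emph{minima} are the successive minima of $\Lambda^0$. We set
\[
\nu(\Lambda)=\#(\Lambda^0\cap[-1,1]^d)\,,\qquad
a(\Lambda)=\inf\{|u\wedge v|\ |\ u,v\in\Lambda^0\text{ linearly independent}\}\,.
\]
Subdividing into unit cubes shows that
\begin{equation}\label{eq:count}
\text{a cube of integer side $r$ contains at most $r^d\nu(\Lambda)$ points of any translate of $\Lambda^0$.}
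\end{equation}

\begin{proposition}[Test for one-homogeneous tables]\label{prop:hom}
For all integers $k\geq0$, $R\geq1$ and all $\kappa,\gamma\geq1$ there is a constant $C$ with the following property. Let $B\geq C$ be an integer, and let $\Lambda$ be a lattice with minima in $[B^{-\gamma},B^\gamma]$ and $a(\Lambda)\geq B^{(1-k)/2}$. Then $(\Lambda\cap\Omega_R^-,\Lambda\cap\Omega_R^+,\Nc_{R,\kappa})$ has a test of size at most
\[
C\,\nu(\Lambda)\,B^{2d}(\log B)^{(d+1)k}\,.
\]
\end{proposition}

The important point is that the power of $B$ does not depend on $k$. The proof is by induction on $k$. We cover all pairs by tubes of width about $1/B$. Each tube can be rescaled to one of a few problems of the same kind (Lemma~\ref{lem:rescale}). Few points suffice to meet all tubes (Lemma~\ref{lem:pierce}), and tubes through a common point can share a register (Lemma~\ref{lem:tubes}).

Until the end of this subsection let $X=\Lambda\cap\Omega_R^-$ and $Y=\Lambda\cap\Omega_R^+$, which we may assume nonempty. The letter $C$ denotes varying constants that depend only on $d,R,\kappa,\gamma$, and $B$ is assumed larger than such a constant. A superscript $0$ denotes the linear part of an affine map.

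\begin{definition}[Tubes]
For $\zeta,\xi\in B^{-1}\Z^{d-1}$ with $|\zeta|_\infty\leq R$ and $|\xi|_\infty\leq R^2$ let
\[
T(x)=\big(x_1,\,B(x'-\zeta-x_1\xi)\big)\,,\qquad X_T=X\cap T^{-1}(\Omega_R^-)\,,\qquad Y_T=Y\cap T^{-1}(\Omega_R^+)\,.
\]
We call $T$ a \emph{tube} if $X_T$ and $Y_T$ are nonempty.
\end{definition}

There are at most $CB^{2d-2}$ tubes, and the sets $X_T\times Y_T$ cover $X\times Y$. Indeed, round the intercept and the slope of the line through $x$ and $y$ to the nearest $\zeta$ and $\xi$. Then the last $d-1$ coordinates of $T(x)$ and $T(y)$ are bounded by $(1+R)/2\leq R$.

\begin{lemma}[Rescaling]\label{lem:rescale}
There are $\kappa'\leq C$, a number $0<e\leq CB^{-2}$, and a family of at most $C(\log B)^d$ lattices, called \emph{models}, such that the following holds. For each tube $T$ there is an affine bijection $\Phi_T$ of $\R^d$ that maps $\Lambda$ onto a model $\Lambda_T$ and has these properties.
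\begin{enumerate}
\item[(a)] $\Phi_T(X_T)\subset\Omega_{2R}^-$ and $\Phi_T(Y_T)\subset\Omega_{2R}^+$.
\item[(b)] The minima of $\Lambda_T$ lie in $[B^{-\gamma-2},B^{\gamma+2}]$. Moreover $a(\Lambda_T)\geq\sqrt B\,a(\Lambda)$ and $\nu(\Lambda_T)\leq C\nu(T\Lambda)$.
\item[(c)] For $E\in\Nc_{R,\kappa}$ the function $E_T=E\circ(\Phi_T^0)^{-1}$ satisfies $B^2E_T\in\Nc_{2R,\kappa'}$. On $\Omega_{2R}^+-\Omega_{2R}^-$ it differs from a linear function by at most $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $T^0$ is a shear, bounded together with its inverse, followed by $\mathrm{diag}(1,B,\ldots,B)$. It multiplies lengths by factors in $[1/C,CB]$ and areas by at least $B/C$. The lattice $T\Lambda$ meets $[-R,R]^d$. For any fixed $\delta>0$, Lemma~\ref{lem:models} therefore gives an affine map $S$ within $\delta$ of the identity that carries $T\Lambda$ onto one of $O((\log B)^d)$ lattices. Set $\Phi_T=S\circ T$. If $\delta$ is small in terms of $R$, then (a) holds. So does (b), where the last bound follows from \eqref{eq:count}.

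For (c), note that $B^2E\circ(T^0)^{-1}$ has the profile $B^2\varphi(\xi+\cdot/B)$. For $B\geq9$ this profile is defined on $[-9R^2,9R^2]^{d-1}$ and has the same Hessian bounds as $\varphi$. For small $\delta$, the map $(S^0)^{-1}$ sends vectors with slope in $[-8R^2,8R^2]^{d-1}$ to vectors with slope in $[-9R^2,9R^2]^{d-1}$. Any function $F$ with profile $\phi$ satisfies
\[
v^TD^2F(z)\,v=z_1^{-1}(v'-v_1\sigma)^TD^2\phi(\sigma)(v'-v_1\sigma)\,,\qquad\sigma=z'/z_1\,.
\]
For bounded $\sigma$, the length $|v'-v_1\sigma|$ is comparable to the distance $|z\wedge v|/|z|$ from $v$ to the line $\R z$. Two-sided bounds on $D^2\phi$ are thus equivalent, up to constants, to $v^TD^2F(z)v$ being comparable to $|z\wedge v|^2/|z|^3$. This property is preserved by composition with $(S^0)^{-1}$, so $B^2E_T\in\Nc_{2R,\kappa'}$. Taylor expansion of its profile at $0$ gives the last claim.
\end{proof}

We say that a point $q=(q_1,q')$ \emph{pierces} the tube $T$ if $|q_1|\leq\frac1{2R}$ and $|T(q)|_\infty\leq R+1$.

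\begin{lemma}[Piercing]\label{lem:pierce}
For each model $\Lambda'$ there is a set of at most $C\,\nu(\Lambda)\log B/\nu(\Lambda')$ points such that every tube with $\Lambda_T=\Lambda'$ is pierced by one of them.
\end{lemma}

\begin{proof}
Let $Q=4R^2$ and $G=(\Lambda+Q^{-1}\Lambda^0)\cap[-R-1,R+1]^d$. By \eqref{eq:count}, $\#G\leq C\nu(\Lambda)$.

Fix a tube with $\Lambda_T=\Lambda'$, and points $x\in X_T$, $y\in Y_T$. The first coordinates of the points $x+\frac jQ(y-x)$, $0\leq j\leq Q$, increase in steps of at most $\frac1{2R}$. So one of these points, $q$, has $|q_1|\leq\frac1{4R}$. By convexity both $q$ and $T(q)$ lie in $[-R,R]^d$. There are $\nu(T\Lambda)$ vectors $v\in\Lambda^0$ with $|T^0v|_\infty\leq1$. They satisfy $|v_1|\leq1$ and $|v'|_\infty\leq R^2+1$. For each of them, $q+v/Q$ lies in $G$ and pierces $T$.

By Lemma~\ref{lem:rescale}(b), a uniformly random point of $G$ thus pierces $T$ with probability at least $\theta=\nu(\Lambda')/(C\nu(\Lambda))$. After $\lceil C\theta^{-1}\log B\rceil$ independent choices, the expected number of unpierced tubes with this model is less than $1$.
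\end{proof}

\begin{lemma}[Crossing tubes]\label{lem:tubes}
There is a positive integer $M\leq C$ with the following property. Let $T\neq\tilde T$ be tubes pierced by a common point, with $B(\zeta,\xi)\equiv B(\tilde\zeta,\tilde\xi)\pmod M$. Let $w$ be a datum on $(X,Y)$ with $s_w\geq0$ and table in $\Nc_{R,\kappa}$. Then $s_w\geq12e$ on all of $X_T\times Y_T$ or on all of $X_{\tilde T}\times Y_{\tilde T}$.
\end{lemma}

\begin{proof}
Let $q$ be the common point and take $M>2R+2$. If $\xi=\tilde\xi$, then $B|\zeta-\tilde\zeta|_\infty=|T(q)-\tilde T(q)|_\infty\leq2R+2$, which forces $T=\tilde T$. Hence $|\xi-\tilde\xi|\geq M/B$.

Take $(x,y)\in X_T\times Y_T$ and $(\tilde x,\tilde y)\in X_{\tilde T}\times Y_{\tilde T}$. The vectors $q-x$ and $y-q$ have first coordinates in $[\frac1{2R},2R]$, and their images under $T^0$ have maximum norm at most $2R+1$. Their slopes are therefore within $C/B$ of $\xi$. Likewise the slopes of $q-\tilde x$ and $\tilde y-q$ are within $C/B$ of $\tilde\xi$. For large $B$ all four slopes lie in the domain of $\varphi$.

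For two of these vectors $u,v$, with slopes $\sigma_u,\sigma_v$, the excess
\[
\ex(u,v)=E(u)+E(v)-E(u+v)=u_1\varphi(\sigma_u)+v_1\varphi(\sigma_v)-(u_1+v_1)\,\varphi\Big(\frac{u_1\sigma_u+v_1\sigma_v}{u_1+v_1}\Big)
\]
lies between $|\sigma_u-\sigma_v|^2/C$ and $C|\sigma_u-\sigma_v|^2$, by the bounds on $D^2\varphi$. For $M\geq C$, the right-hand side of \eqref{eq:exchange} therefore equals
\[
\ex(q-x,\tilde y-q)+\ex(q-\tilde x,y-q)-\ex(q-x,y-q)-\ex(q-\tilde x,\tilde y-q)\geq\frac{(M-C)^2/C-C}{B^2}\,.
\]
Here $C$ does not depend on $M$. Since $e\leq CB^{-2}$, a sufficiently large constant $M$ makes this at least $24e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hom}]
By \eqref{eq:count} we have $\#(Y-X)\leq C\nu(\Lambda)$.

\emph{Case $k=0$.} For large $B$ we have $a(\Lambda)\geq\sqrt B>4dR^2$, so all points of $\Lambda\cap[-R,R]^d$ are collinear. Then $Y-X$ lies on a ray, and every $E\in\Nc_{R,\kappa}$ agrees there with some $\langle\lambda,\cdot\rangle$. The system $w\succeq0$ is sound and has size at most $C\nu(\Lambda)$. It is also complete: take $u=\min(f-\langle\lambda,\cdot\rangle)$ and $v=\min(g+\langle\lambda,\cdot\rangle)$, so that $u+v=\min s_w\geq0$.

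\emph{Construction for $k\geq1$.} Assign to each tube a point that pierces it, taken from the set in Lemma~\ref{lem:pierce}. Put two tubes in the same \emph{group} if they have the same model, the same assigned point, and the same residue of $B(\zeta,\xi)$ modulo $M$.

For each group, with model $\Lambda'$, introduce a register $\bar w$ on $(\Lambda'\cap\Omega_{2R}^-,\Lambda'\cap\Omega_{2R}^+)$. By Lemma~\ref{lem:rescale}(b) the induction hypothesis applies to $\Lambda'$ with parameters $(k-1,2R,\kappa',\gamma+2)$. We impose the resulting test on $\bar w$. For each tube $T$ in the group let $w_T$ be the restriction of the input $w$ to $(X_T,Y_T)$, with points relabelled by $\Phi_T$ and differences by $\Phi_T^0$. We impose $w_T\succeq\bar w$, which makes sense by Lemma~\ref{lem:rescale}(a).

\emph{Soundness.} Every register has nonnegative slack, hence so does every $w_T$. The tubes cover $X\times Y$, so $s_w\geq0$.

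\emph{Completeness.} Let $s_w\geq0$ with table in $\Nc_{R,\kappa}$. By Lemma~\ref{lem:tubes}, at most one datum $w_T$ in each group has slack less than $12e$ somewhere. By Lemma~\ref{lem:rescale}(c) we may apply Lemma~\ref{lem:merge}. It gives a datum $\bar w$ that is dominated by all $w_T$ in the group, has nonnegative slack, and has its table in $B^{-2}\Nc_{2R,\kappa'}$. Since the test on $\bar w$ is homogeneous and complete, $\bar w$ extends to a solution of it.

\emph{Size.} The domination constraints have total size at most $CB^{2d-2}\nu(\Lambda)$. A model $\Lambda'$ has at most $C\nu(\Lambda)\log B/\nu(\Lambda')$ groups. Each carries a test of size at most $C'\nu(\Lambda')B^{2d}(\log B)^{(d+1)(k-1)}$, where $C'$ is the constant of the induction hypothesis. The factors $\nu(\Lambda')$ cancel, and summing over the $C(\log B)^d$ models gives the claim.
\end{proof}

\subsection{Assembling the formulations}

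\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(i)} Let $h$ be the largest power of two with $h\leq n$. Cover $Z$ by $2^d$ translates of $P_h$ contained in $Z$, and apply Proposition~\ref{prop:convex} to each pair of them.

For the other two cases we enlarge the grid so that $n$ is a power of two. We keep the at most $3^dN$ constraints with $|x-y|_\infty\leq1$ as they are. Any other pair lies in a largest block $(I,J)$ with $|I-J|_\infty\geq2$, and maximality gives $|I-J|_\infty\leq3$. For each of the $O(\log N)$ sides $h$ there are at most $7^dN/h^d$ such blocks. It remains to give a formulation for each of them.

\textbf{(ii)} On the cube $h(J-I)+[-h,h]^d$ we have $h\leq|z|\leq4\sqrt d\,h$. The eigenvalues of $D^2E$ are among $p|z|^{p-2}$ and $p(p-1)|z|^{p-2}$. So the table of the block is a positive multiple of an element of $\mathcal U_\kappa$, with $\kappa$ depending only on $p$ and $d$. Proposition~\ref{prop:convex} gives size $O(h^d\log N)$ per block and $O(N\log^2N)$ in total.

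\textbf{(iii)} For $d=1$ the cost is linear on each block, and the test $w\succeq0$ suffices. Let $d\geq2$. After permuting and reflecting coordinates, translating, and scaling by $1/h$, the two cubes of a block lie in $\Lambda\cap\Omega_4^-$ and $\Lambda\cap\Omega_4^+$, where $\Lambda$ is a translate of $h^{-1}\Z^d$. By compactness the table becomes a positive multiple of an element of $\Nc_{4,\kappa}$, with $\kappa$ depending only on the norm. We have $\nu(\Lambda)\leq(3h)^d$ and $a(\Lambda)\geq n^{-2}$, and all minima equal $1/h$.

Fix $k\geq2$ and $\gamma=k$. Let $B$ be the least integer that is at least $n^{4/(k-1)}$ and at least the constant in Proposition~\ref{prop:hom}. Then that proposition applies to every block. The total size is
\[
O\big(N^{1+8/(k-1)}(\log N)^{(d+1)k+1}\big)\,,
\]
which is $O(N^{1+\eta})$ once $8/(k-1)<\eta$.
\end{proof}

\section{Relation to flow formulations}\label{sec:flows}

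The exact reductions recalled in the introduction are all flow problems, whereas those of Section~\ref{sec:main} are more general linear programs. For the quadratic cost we now compare the two classes.

\begin{definition}[Network]
A \emph{network} for a cost $c$ on $X\times Y$ is a directed acyclic graph with real arc lengths. Its nodes include a copy of $X$ without incoming arcs and a disjoint copy of $Y$ without outgoing arcs, and the shortest path from $x$ to $y$ has length $c(x,y)$ for all $x,y$.
\end{definition}

Decomposing a flow into paths shows that $W_c(\rho_0,\rho_1)$ is the least cost of a flow in the network with supply $\rho_0$ and demand $\rho_1$. This is Beckmann's form of a $W_1$ problem on a directed graph.

\subsection{Quadratic transport as a $W_1$ problem on a sparse graph}\label{sec:network}

\begin{proposition}[Network for the quadratic cost]\label{prop:network}
Let $n=2^L$ with $L\geq1$. The cost $|x-y|^2$ on $Z\times Z$ has a network with at most $2dNL^{\log_212}$ arcs. Their lengths are integers of absolute value $O(n^3)$.
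\end{proposition}

\begin{proof}
Changing one coordinate at a time as in \cite{ABGV}, we obtain a network for $Z$ from $dn^{d-1}$ networks for $(i-j)^2$ on $\{0,\ldots,n-1\}^2$. A network for the cost $ij$ yields one with the same number of arcs for any cost $\mu ij+F(i)+G(j)$ on two intervals of the same length. For this, reverse the order of the outputs if $\mu<0$, multiply the lengths by $|\mu|$, and add the remaining terms to the first and last arcs. So it suffices to build a network for $ij$. Let $S(n)$ be its number of arcs.

For $L\leq2$ take the complete bipartite graph. For $L\geq3$ write $n=2hb$, where $h,b\in[2,\sqrt n]$ are powers of two. First consider the indices
\[
i=2hI+r\,,\qquad j=2hJ+t\,,\qquad0\leq I,J<b\,,\quad0\leq r,t<h\,.
\]
For $-b\leq m<b$ and $D=I-J-m$, expanding both sides gives
\begin{multline}\label{eq:fft}
ij+2hD(hD+r-t)=\big[2h^2(I-m)^2+2hr(I-m)\big]\\
+\big[rt-2h^2m^2\big]+\big[2h^2(J+m)^2+2ht(J+m)\big]\,.
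\end{multline}
Since $D$ is an integer and $|r-t|<h$, the left-hand side is at least $ij$, with equality for $m=I-J$. We therefore connect four layers of nodes,
\[
(I,r)\longrightarrow(m,r)\longrightarrow(m,t)\longrightarrow(J,t)\,,
\]
by networks whose costs are the three brackets in \eqref{eq:fft}. The shortest path from $i$ to $j$ then has length $ij$.

For fixed $r$ the first bracket is a cost of the above form in $(I,m)$ and takes $2S(b)$ arcs. The same holds for the third bracket with $t$ fixed. For fixed $m$ the second takes $S(h)$ arcs. The remaining indices arise by adding $h$ to $i$, to $j$, or to both, which changes $ij$ only by terms in one variable. Four copies of the construction thus suffice, and
\[
\frac{S(n)}n\leq\frac{4\big(4hS(b)+2bS(h)\big)}{2hb}=8\,\frac{S(b)}b+4\,\frac{S(h)}h\,.
\]
Induction gives $S(n)/n\leq2L^{\log_212}$. In each step the lengths are multiplied by integers not exceeding $4n$ and shifted by integers of size $O(n^2)$. Since $h,b\leq\sqrt n$, induction also gives the bound $O(n^3)$.
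\end{proof}

\begin{remark}[Solving the flow problem]
A minimum-cost flow problem with $m$ arcs, integer demands and capacities bounded by $U$, and integer costs bounded by $C$ can be solved in time $m^{1+o(1)}\log U\log C$ \cite[Theorem~1.1]{vdB}. For integer masses with total $U\geq2$, a single flow computation on our fixed network thus gives $W_2^2$ in time $N^{1+o(1)}\log U$. The network of \cite{ABGV} leads to the exponent $1+1/d+o(1)$ \cite{JP}.
\end{remark}

\subsection{Scattered points}\label{sec:scattered}

Small networks require arithmetic structure. If all coordinates of the points of $X$ and $Y$ are algebraically independent, then the numbers $|x-y|^2$ are linearly independent over $\mathbb Q$. Each is a sum of arc lengths, so every network has at least $\#X\cdot\#Y$ arcs. Registers avoid this obstruction, since they can also hold the positions of the points.

\begin{proposition}[Scattered points]\label{prop:scattered}
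Let $n$ be a power of two, and let $X,Y\subset[0,n)^d$ each have at most one point in every cell $r+[0,1)^d$, $r\in P_n$. For $c(x,y)=|x-y|^2$, the set $\K_c$ is the projection of a set described by a linear system of size $O(N\log N)$ and $O(N)$ convex constraints of the form $|\xi+\chi|^2\leq f+g$, with $\xi,\chi\in\R^d$ and $f,g\in\R$.
\end{proposition}

\begin{proof}
After adding points we may assume that every cell is occupied. We repeat the construction of Proposition~\ref{prop:convex} with a different kind of datum. A datum of side $h$ now consists of $f,g:P_h\to\R$ and \emph{offsets} $\xi,\chi:P_h\to[0,1]^d$, and its slack is
\[
s_w(r,t)=f(r)+g(t)-|r+\xi(r)+t+\chi(t)|^2\,.
\]
The input has the true offsets of $X$ and $Y$, together with $f=2|x|^2-\alpha$ and $g=2|y|^2-\beta$. Its slack is $c-\alpha-\beta$. Restriction to a child block shifts the vector inside the square by a constant. We absorb the resulting affine terms in $f$ and $g$, so that restriction is an affine map of the datum and preserves slack.

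We let $w\succeq\bar w$ mean that for some $u\in\R$
\[
f-\bar f\geq u+4h|\xi-\bar\xi|_1\qquad\text{and}\qquad g-\bar g\geq-u+4h|\chi-\bar\chi|_1\qquad\text{on }P_h\,.
\]
With auxiliary variables for the absolute values, this is a linear system of size $O(h^d)$. It implies $s_w\geq s_{\bar w}$, because $|\cdot|^2$ is $4h$-Lipschitz for $|\cdot|_1$ on $[0,2h]^d$.

Set $e=e_h=4dh^2$. This number bounds the square in the slack as well as each of the two penalty terms. Lemma~\ref{lem:merge} then holds with offsets in place of tables. Indeed, normalize $\min f_i=0$, define $f$ and $g$ as in its proof, and keep the offsets of $w_1$. The slack bounds follow as before, and for $i\geq2$ the inequalities $f_i-f\geq-5e$ and $g_i-g\geq7e$ give $w_i\succeq w$ with $u=-6e$.

Lemma~\ref{lem:blocks} holds with $M=\lceil9\sqrt d\,\rceil$, since the right-hand side of \eqref{eq:exchange} is now
\[
2\langle\tilde x-x,y-\tilde y\rangle\geq2h^2\big(|\Delta|^2-2\sqrt d\,|\Delta|-d\big)\geq124dh^2\geq24e_h\,.
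\]
The proof of Proposition~\ref{prop:convex} used only these two lemmas and $e_{2h}=4e_h$, so it applies. The conditions on the $O(N)$ registers of side $1$ are the stated convex constraints.
\end{proof}

\begin{remark}[Random samples]
Let $X$ and $Y$ consist of $N$ independent samples each, drawn from bounded densities on a cube. Divide the cube into about $N$ cells. By Chernoff's bound, with probability tending to $1$ every cell contains $O(\log N)$ samples. Splitting each set into $O(\log N)$ parts gives an exact second-order cone formulation of size $O(N\log^3N)$. In contrast, almost surely every network has at least $N^2$ arcs.
\end{remark}

\section{Examples}\label{sec:examples}

The marginals enter \eqref{eq:small} linearly, so this program can replace any transport term in a larger problem.

\begin{example}[$W_1$-type unbalanced transport]\label{ex:SW}
Let $\rho_0,\rho_1$ be supported on a grid in $\Omega$. By Proposition~\ref{prop:SW}, the measures $\rho_0',\rho_1'$ in \eqref{eq:WS} may be restricted to that grid. Now apply Theorem~\ref{thm:main}(iii) to both $W_1$ terms. Every static or dynamic model of \cite{SW} then becomes a convex program with linear constraints of size $N^{1+o(1)}$. Its objective is a linear function plus the $N$ terms $c_S(\rho_0'(x),\rho_1'(x))$. Its value equals that of the continuous model, with no error from discretizing time or the Euclidean metric.
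\end{example}

\begin{example}[Entropy-transport problems]
The problems of \cite{LMS} have the form
\[
\inf_{\rho_0',\rho_1'}\ F_0(\rho_0'\,|\,\rho_0)+W_c(\rho_0',\rho_1')+F_1(\rho_1'\,|\,\rho_1)\,,
\]
where on a grid each $F_i$ is a sum of $N$ convex functions of one variable. Theorem~\ref{thm:main} gives a formulation of almost linear size for all costs $|x-y|^p$. For the Wasserstein--Fisher--Rao or Hellinger--Kantorovich distance \cite{CPSV,LMS}, the $F_i$ are Kullback--Leibler divergences and $E(z)=-\log\cos^2|z|$ for $|z|<\pi/2$. If the grid has diameter $D<\pi/2$, then the eigenvalues $2/\cos^2|z|$ and $2\tan|z|/|z|$ of $D^2E$ lie in $[2,2/\cos^2D]$. For fixed $D$, Theorem~\ref{thm:main}(i) gives size $O(N\log N)$.
\end{example}

\begin{example}[Barycenters]
Let $\rho_1,\ldots,\rho_m$ be probability measures on the grid and $\theta_1,\ldots,\theta_m>0$. Minimizing $\sum_i\theta_iW_2^2(\rho,\rho_i)$ over probability measures $\rho$ on the grid is a linear program of size $O(mN\log N)$.
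\end{example}

\section{Conclusion}

The reduction in \cite{SW} produces a static problem of the same dimension as the data when the transport cost is proportional to distance. We showed that on grids an exact static formulation, larger than the data only by a factor $N^{o(1)}$, exists for every cost $|x-y|^p$ with $p\geq1$. The constructions replace locality of the dual constraints by the fact that crossing pairs cannot both be tight.

Our bounds are asymptotic. The constants are large, particularly for $p=1$, and we make no claim about practical performance. The programs of Section~\ref{sec:main} are not flow problems, so their size does not by itself give a running time.

Several questions remain open. We do not know whether the Euclidean distance on a grid has a network of almost linear size, or a formulation of size $N(\log N)^{O(1)}$. Our argument also does not cover arbitrary point sets, geodesic distances in nonconvex domains, or the Wasserstein--Fisher--Rao distance on domains that reach its cutoff.

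\appendix
\section{Approximation of lattices}

\begin{lemma}[Few models]\label{lem:models}
Let $R,\gamma\geq1$ and $0<\delta<1$. For every $B\geq2$ there is a family of at most $C(\log B)^d$ lattices, with $C$ depending only on $d,R,\gamma,\delta$, such that the following holds. Every lattice that meets $[-R,R]^d$ and has minima in $[B^{-\gamma},B^\gamma]$ is carried onto a member of the family by a map $S(x)=x+Hx+t$ with $\|H\|\leq\delta$ and $|t|\leq\delta$.
\end{lemma}

\begin{proof}
A discrete subgroup of rank $d$ with successive minima $\lambda_1\leq\dots\leq\lambda_d$ has a basis with $|v_i|\leq C_d\lambda_i$. By Minkowski's second theorem, $\lambda_1\cdots\lambda_d\leq C_d|\det(v_1,\ldots,v_d)|$; see \cite[Chapters V and VIII]{Cas} for both facts. The matrix with columns $v_i/|v_i|$ therefore has an inverse bounded in terms of $d$.

Let $\varepsilon>0$. Treating each dyadic shell separately, choose a set of $O(\log B)$ vectors that approximates every $v$ with $B^{-\gamma}\leq|v|\leq C_dB^\gamma$ to within $\varepsilon|v|$. Let $\tilde v_i$ be the approximation of $v_i$, and define $H$ by $Hv_i=\tilde v_i-v_i$. Then $\|H\|=O(\varepsilon)$. Take a point $x_0$ of the lattice in $[-R,R]^d$ and a nearest point $\tilde x_0$ of $\varepsilon\Z^d$, and choose $t$ so that $S(x_0)=\tilde x_0$. Then $|t|=O(R\varepsilon)$. For small $\varepsilon$ both bounds hold. The image lattice is determined by $(\tilde x_0,\tilde v_1,\ldots,\tilde v_d)$, for which there are $O((\log B)^d)$ possibilities.
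\end{proof}

\end{document}
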